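\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\id}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\newcommand{\Ent}{\mathop{\rm Ent}\nolimits}

\title[A short proof of the LDP for the empirical flow]{A short proof of the
large deviation principle for the empirical flow of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bertini, Faggionato and Gabrielli on
the joint large deviations of the empirical measure and flow of a continuous
time Markov chain with countably many states. The proof is by tilting and
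applies to graphs that are not locally finite. It uses neither the empirical
process nor cyclic decompositions of flows.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The theory of Donsker and Varadhan \cite{DV} describes the long time
fluctuations of a Markov process through a large deviation principle (LDP) for
the empirical measure (\emph{level 2}) and one for the empirical process
(\emph{level 3}). For a jump process there is a useful intermediate level,
called \emph{level 2.5}. One records the time spent at each state together
with the number of jumps along each edge, that is, the empirical flow. The rate
function is then an explicit sum of Poisson costs, restricted to
divergence--free flows.

This rate function goes back to Kesidis and Walrand \cite{KW}. On a countable
state space de La Fortelle \cite{dlF} obtained a weak LDP. The full LDP is due
to Bertini, Faggionato and Gabrielli \cite[Theorem~2.7]{BFG}, under either a
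Lyapunov condition or a logarithmic Sobolev inequality. It was later extended
to the strong topology under further assumptions \cite{BFG2}, to degenerate
jump processes on compact spaces \cite{BaBe}, and to Markov renewal processes
\cite{JJW}. We refer to \cite{BC} for formal derivations and to \cite{R} for a
representation in terms of Markov bridges.

Two proofs are given in \cite{BFG}. The first is by tilting and requires a
locally finite graph, because on a general graph the divergence is not a
continuous function of the flow. The second covers general graphs. It starts
from the level 3 LDP, constructs exponential approximations of the flow, applies
the contraction principle of \cite{ES} for non-metrizable spaces, and identifies
the resulting rate function. Both proofs need to decompose an infinite
divergence--free flow into cycles, in order to approximate it by finitely
supported ones. In \cite{JJW} local finiteness is kept as an assumption, since
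no level 3 LDP is available there.

Here we prove the whole theorem by tilting. Two observations make the
constructions just described unnecessary.

(i) \emph{For the upper bound it suffices to test one sign of the divergence.}
The divergence of a summable flow has total sum zero. If it does not vanish,
some vertex therefore receives more than it emits. The incoming flow at a vertex
is lower semicontinuous. The outgoing flow can be truncated to finitely many
edges at a negligible cost, because the exit rate is finite. Hence an excess of
incoming flow is detected by lower semicontinuous test functions, on any graph.

(ii) \emph{For the lower bound one can enlarge the support instead of making it
finite.} After mixing with the stationary pair, the measure and the flow are
strictly positive. The flow then provides a finite invariant measure for the
jump chain of the tilted process. This gives non-explosion, and a law of large
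numbers that applies directly to the logarithm of the likelihood ratio.

The remaining ingredients are known. The tilt, the test functions $J_F$ below
and the use of the Lyapunov condition are those of \cite{BFG}, which builds on
\cite{DV}. So is the idea of combining the logarithmic Sobolev inequality with
the Feynman--Kac formula, although we kill the chain outside a finite set
instead of modifying its rates. Mixing with the invariant measure is a classical
device, see \cite[Ch.~8]{DE}, and is used in \cite{BFG} on finite subgraphs. It
was noted in \cite[Section~5]{BFG2} that the lower bound of \cite{BFG} does not
need local finiteness. All the estimates are proved below, and we quote only
textbook facts.

Our argument also removes local finiteness from the logarithmic Sobolev case, as
was anticipated in \cite{BFG}. We do not consider the separate result
\cite[Theorem~2.10]{BFG}, which concerns the product topology and the level 3
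entropy.

\section{Notation and results}

Let $V$ be a countable set. We consider a continuous time Markov chain
$(X_t)_{t\ge0}$ on $V$ with jump rates $r(y,z)$, where $r(y,y)=0$, and write
$\bb P_x$, $\bb E_x$ for its law and expectation when $X_0=x$. We assume
throughout:
\begin{itemize}
\item[(A1)] the exit rate $r(y):=\sum_z r(y,z)$ lies in $(0,+\infty)$ for every
$y$;
\item[(A2)] the chain does not explode;
\item[(A3)] the chain is irreducible;
\item[(A4)] there is a (unique) probability $\pi$ with
$\pi(y)r(y)=\sum_z\pi(z)r(z,y)$ for every $y$.
\end{itemize}
Then $\pi$ is strictly positive, and the fraction of time spent at $y$ converges
almost surely to $\pi(y)$ \cite[Theorems~3.5.3 and 3.8.1]{N}.

\subsection{Empirical measure and empirical flow}

Let $E:=\{(y,z):r(y,z)>0\}$. We denote by $\mc P(V)$ the set of probabilities on
$V$, and by $L^1_+(E)$ the set of nonnegative summable functions on $E$, called
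\emph{flows}. Flows are extended by zero outside $E$. We write $\|\cdot\|$ for
the $L^1$--norm and $\langle\cdot,\cdot\rangle$ for the pairing over $V$ or $E$.
For $T>0$ set
\[
\mu_T(y):=\frac1T\int_0^T\id(X_t=y)\,dt,\qquad
Q_T(y,z):=\frac1T\,\#\{t\in(0,T]:X_{t^-}=y,\ X_t=z\}
\]
for $y\in V$ and $(y,z)\in E$, and let $Z_T:=(\mu_T,Q_T)$. By (A2), $\mu_T$ and
$Q_T$ are almost surely finitely supported.

The divergence of a flow is $\div Q(y):=\sum_zQ(y,z)-\sum_zQ(z,y)$. By absolute
summability, and by counting exits and entrances along a path, respectively,
\begin{align}
&\sum_{y}\div Q(y)=0\qquad\text{for every }Q\in L^1_+(E),\label{sumzero}\\
&T\div Q_T(y)=\id(X_0=y)-\id(X_T=y).\label{path}
\end{align}
For $\mu\in\mc P(V)$ we put $Q^\mu(y,z):=\mu(y)r(y,z)$, so that
$\|Q^\mu\|=\langle\mu,r\rangle$.

\subsection{Compactness conditions}

Let $Lf(y):=\sum_z r(y,z)[f(z)-f(y)]$. We say that $f\colon V\to\bb R$ has
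\emph{finite level sets} if $\{f\le\ell\}$ is finite for every $\ell\in\bb R$.
The first condition is \cite[Condition~2.2]{BFG}.

\begin{condition}\label{c:L}
There are functions $u_n\colon V\to(0,+\infty)$ and $v\colon V\to\bb R$, and
positive constants $c$, $\sigma$, $C$ and $C_y$, $y\in V$, such that:
\begin{itemize}
\item[(i)] $c\le u_n(y)\le C_y$ and $\sum_zr(y,z)u_n(z)<+\infty$ for all $n$ and
$y$;
\item[(ii)] $v_n:=-Lu_n/u_n$ converges pointwise to $v$;
\item[(iii)] $v$ has finite level sets and $v\ge\sigma r-C$.
\end{itemize}
\end{condition}

The second is \cite[Condition~2.4]{BFG} without the requirement that $(V,E)$ be
locally finite. Let $\Ent$ denote the relative entropy, and set
\[
D_\pi(f):=\frac12\sum_{(y,z)\in E}\pi(y)r(y,z)\,[f(z)-f(y)]^2 .
\]

\begin{condition}\label{c:S}
There are positive constants $c_{\rm LS}$ and $\kappa$ such that:
\begin{itemize}
\item[(i)] $\Ent(\mu|\pi)\le c_{\rm LS}\,D_\pi\big(\sqrt{\mu/\pi}\,\big)$ for
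all $\mu\in\mc P(V)$;
\item[(ii)] $\langle\pi,e^{\kappa r}\rangle<+\infty$.
\end{itemize}
\end{condition}

\subsection{The large deviation principle}

We give $\mc P(V)$ the topology of weak convergence, which here coincides with
that of the $L^1$--norm. We view $L^1(E)$ as the dual of the space of functions
on $E$ vanishing at infinity, and give it the \emph{bounded weak* topology}: a
set is open when its trace on each closed ball is relatively weak* open. The
space $\mc X:=\mc P(V)\times L^1_+(E)$ carries the induced product topology. We
use only three of its properties, which follow from the definition and the
Banach--Alaoglu theorem:
\begin{itemize}
\item[(T1)] the coordinates $\mu(y)$ and $Q(y,z)$ are continuous, and in
particular $\mc X$ is Hausdorff;
\item[(T2)] open subsets of $\mc X$ are open for the $L^1$--norm, and in
particular $Z_T$ is measurable;
\item[(T3)] the sets $\{Q\in L^1_+(E):\|Q\|\le\ell\}$ are compact.
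\end{itemize}

For $q,p\ge0$ let
\begin{equation}\label{Phi}
\Phi(q,p):=\sup_{s\in\bb R}\big\{qs-p(e^s-1)\big\}.
\end{equation}
Thus $\Phi(q,p)=q\log(q/p)-q+p$ if $q,p>0$, while $\Phi(0,p)=p$ and
$\Phi(q,0)=+\infty$ for $q>0$. Define
\[
H(\mu,Q):=\sum_{(y,z)\in E}\Phi\big(Q(y,z),Q^\mu(y,z)\big)
\]
and
\begin{equation}\label{I}
I(\mu,Q):=\begin{cases}
H(\mu,Q)&\text{if }\div Q=0\text{ and }\langle\mu,r\rangle<+\infty,\\
+\infty&\text{otherwise.}\end{cases}
\end{equation}
The choice $s=-1$ in \eqref{Phi} gives
$(1-e^{-1})\langle\mu,r\rangle\le H(\mu,Q)+\|Q\|$. Hence $I(\mu,Q)=H(\mu,Q)$
whenever $\div Q=0$.

\begin{theorem}\label{main}
Assume (A1)--(A4) and either Condition~\ref{c:L} or Condition~\ref{c:S}. Then
$I$ is convex and has compact level sets in $\mc X$. Moreover, for every
nonempty compact $K\subset V$, every closed $\mc C\subset\mc X$ and every open
$\mc A\subset\mc X$,
\begin{align}
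\varlimsup_{T\to+\infty}\ \sup_{x\in K}\ \frac1T\log\bb P_x(Z_T\in\mc C)
&\le-\inf_{\mc C}I,\label{ub}\\
\varliminf_{T\to+\infty}\ \inf_{x\in K}\ \frac1T\log\bb P_x(Z_T\in\mc A)
&\ge-\inf_{\mc A}I.\label{lb}
\end{align}
\end{theorem}

Compact subsets of $V$ are finite, so it is enough to prove \eqref{ub} and
\eqref{lb} for one arbitrary starting point $x$.

\subsection{Outline}

Section~\ref{s:exp} contains the change of measure formula and the exponential
tightness. Theorem~\ref{main} is proved in Section~\ref{s:proof}.
Section~\ref{s:comp}, which is not needed for the proof, compares the two
conditions.

\section{Exponential estimates}\label{s:exp}

\subsection{Change of measure}

Let $F\colon E\to\bb R$ be such that $r^F(y):=\sum_zr(y,z)e^{F(y,z)}$ is finite
for all $y$. We set
\[
J_F(\mu,Q):=\langle Q,F\rangle-\langle\mu,r^F-r\rangle
\]
whenever both series converge absolutely. This is almost surely the case at
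$(\mu,Q)=Z_T$.

\begin{lemma}\label{l:tilt}
For all $x$ and $T$,
\begin{equation}\label{mart}
\bb E_x\big(e^{TJ_F(Z_T)}\big)\le1 .
\end{equation}
If the chain with rates $r(y,z)e^{F(y,z)}$ does not explode, then on the time
interval $[0,T]$ its law $\bb P^F_x$ has density $e^{TJ_F(Z_T)}$ with respect to
$\bb P_x$.
\end{lemma}

\begin{proof}
The $\bb P_x$--probability that during $[0,T]$ the path visits exactly the
sequence $x=x_0,x_1,\dots,x_n$, with jump times in $dt_1,\dots,dt_n$, is
\[
e^{-T\langle\mu_T,r\rangle}\prod_{i=1}^n r(x_{i-1},x_i)\,dt_i .
\]
The same formula with the perturbed rates describes the perturbed chain on the
event that it has not exploded by time $T$. The ratio of the two expressions is
$e^{TJ_F(Z_T)}$, and the left hand side of \eqref{mart} is the probability of
that event.
\end{proof}

\subsection{Exponential tightness}

The two conditions enter the proof only through the following lemma.

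\begin{lemma}\label{l:mom}
Under Condition~\ref{c:L} or Condition~\ref{c:S}, the function $r$ has finite
level sets, and there are positive constants $\sigma$, $C$ and $b_x$, $x\in V$,
such that
\begin{equation}\label{mom}
\bb E_x\big(e^{\sigma T\langle\mu_T,r\rangle}\big)\le b_x\,e^{CT}
\qquad\text{for all }x\in V,\ T>0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume Condition~\ref{c:L}. Since $u_n>0$ we have $v_n\le r$. Hence $v\le r$,
and $r$ has finite level sets. For $F(y,z)=\log[u_n(z)/u_n(y)]$ we have
$r^F-r=-v_n$, and \eqref{mart} reads
\[
\bb E_x\Big(\frac{u_n(X_T)}{u_n(x)}\,e^{T\langle\mu_T,v_n\rangle}\Big)\le1 .
\]
As $\mu_T$ has finite support, $\langle\mu_T,v_n\rangle\to\langle\mu_T,v\rangle$.
Fatou's lemma gives $\bb E_x(e^{T\langle\mu_T,v\rangle})\le C_x/c$, and
\eqref{mom} follows from $v\ge\sigma r-C$.

Assume now Condition~\ref{c:S}. Item (i) with $\mu=\delta_y$ gives
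$\pi(y)\ge e^{-c_{\rm LS}r(y)}$, so $r$ has finite level sets. Put
\[
\sigma:=\kappa/c_{\rm LS},\qquad
C:=c_{\rm LS}^{-1}\log\langle\pi,e^{\kappa r}\rangle,\qquad w:=\sigma r-C .
\]
Let $f\ge0$ be finitely supported, with $\langle\pi,f^2\rangle=1$. By Jensen's
inequality,
$\kappa\langle\pi,rf^2\rangle\le\Ent(f^2\pi|\pi)+\log\langle\pi,e^{\kappa r}\rangle$.
Item (i) then yields $\langle\pi,wf^2\rangle\le D_\pi(f)$. Moreover, by (A4),
\[
D_\pi(f)+\langle\pi,fLf\rangle
=\frac12\sum_{(y,z)\in E}\pi(y)r(y,z)\,[f(z)^2-f(y)^2]=0 .
\]
By homogeneity we conclude that
\begin{equation}\label{diss}
\langle\pi,f\,(L+w)f\rangle\le0
\qquad\text{for every finitely supported }f\ge0 .
\end{equation}
Fix a finite set $W\subset V$ and define
\[
f_t(y):=\bb E_y\Big(e^{\int_0^tw(X_s)\,ds}\,;\ X_s\in W\text{ for all }s\le t\Big).
\]
This function vanishes outside $W$. On $W$ it solves the finite linear system
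$\partial_tf_t=(L+w)f_t$, by the Feynman--Kac formula for finite chains. By
\eqref{diss}, $\langle\pi,f_t^2\rangle$ is nonincreasing in $t$, so that
$\pi(x)f_T(x)^2\le\langle\pi,f_0^2\rangle\le1$. Letting $W\nearrow V$ and using
(A2), we obtain \eqref{mom} with $b_x=\pi(x)^{-1/2}$.
\end{proof}

From now on $\sigma$, $C$ and $b_x$ are as in \eqref{mom}. By Jensen's
inequality, $\sigma\,\bb E_x\langle\mu_T,r\rangle\le C+T^{-1}\log b_x$. Since
$\mu_T\to\pi$ pointwise almost surely, Fatou's lemma gives
$\langle\pi,r\rangle\le C/\sigma$. Together with (A4), this shows that
\begin{equation}\label{stat}
(\pi,Q^\pi)\in\mc X\qquad\text{and}\qquad I(\pi,Q^\pi)=0 .
\end{equation}

\begin{proposition}\label{p:tight}
For $\ell>0$ the set
\[
\mc K_\ell:=\big\{(\mu,Q)\in\mc X:\ \sigma\langle\mu,r\rangle\le\ell,\ \
\log(1+\sigma)\,\|Q\|\le2\ell\big\}
\]
is compact, and $\bb P_x(Z_T\notin\mc K_\ell)\le(b_x+1)\,e^{(C-\ell)T}$.
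\end{proposition}

\begin{proof}
The set $\{\mu:\sigma\langle\mu,r\rangle\le\ell\}$ is closed by Fatou's lemma,
and tight because $r$ has finite level sets. Compactness of $\mc K_\ell$ follows
from Prohorov's theorem and (T3). For the constant function $F=\log(1+\sigma)$
we have
\[
J_F(Z_T)=\log(1+\sigma)\,\|Q_T\|-\sigma\langle\mu_T,r\rangle .
\]
Thus $Z_T\notin\mc K_\ell$ implies $\sigma\langle\mu_T,r\rangle>\ell$ or
$J_F(Z_T)>\ell$. Apply Chebyshev's inequality to \eqref{mom} and \eqref{mart}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Upper bound}

The next lemma implements observation (i) of the Introduction.

\begin{lemma}\label{l:test}
There is a family $\mc J$ of affine, lower semicontinuous functions
$J\colon\mc X\to\bb R$ such that $I=\sup_{J\in\mc J}J$ and
\begin{equation}\label{test}
\sup_{T>0}\ \bb E_x\big(e^{TJ(Z_T)}\big)<+\infty
\qquad\text{for all }J\in\mc J,\ x\in V.
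\end{equation}
In particular, $I$ is convex and lower semicontinuous.
\end{lemma}

\begin{proof}
If $F$ is bounded and supported on the edges leaving a finite set of vertices,
then $J_F$ is defined on all of $\mc X$, and by \eqref{Phi}
\begin{equation}\label{JH}
J_F(\mu,Q)=\sum_{(y,z)\in E}\Big\{Q(y,z)F(y,z)-Q^\mu(y,z)\big(e^{F(y,z)}-1\big)\Big\}
\le H(\mu,Q).
\end{equation}
The family $\mc J$ consists of functions of two kinds.

The first kind is $J_F$ with $F$ finitely supported. These functions are affine,
are continuous by (T1), and satisfy \eqref{test} by \eqref{mart}. Optimizing
\eqref{JH} edge by edge, we see that their supremum is $H$.

For the second kind, fix $y\in V$, $\lambda>0$ and a finite set $W\subset V$. Let
$F$ equal $\lambda$ on the edges $(y,z)$ with $z\notin W$, and zero on all other
edges. Set
\begin{equation}\label{G}
\begin{split}
G_{y,\lambda,W}(\mu,Q)&:=J_F(\mu,Q)-\lambda\div Q(y)\\
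&\phantom{:}=\lambda\sum_{z\in V}Q(z,y)-\lambda\sum_{z\in W}Q(y,z)
-(e^\lambda-1)\,\mu(y)\sum_{z\notin W}r(y,z).
\end{split}
\end{equation}
In the second line, the first term is a series of nonnegative continuous
functions and the other two terms are continuous. Hence the affine function
$G_{y,\lambda,W}$ is lower semicontinuous. By the first line, \eqref{path} and
\eqref{mart}, it satisfies \eqref{test} with the bound $e^\lambda$.

It remains to compute the supremum of $\mc J$. If $\div Q=0$, then
$G_{y,\lambda,W}(\mu,Q)\le H(\mu,Q)$ by \eqref{JH}, so the supremum is
$H(\mu,Q)=I(\mu,Q)$. If $\div Q\neq0$, then by \eqref{sumzero} there is a vertex
$y$ with $\div Q(y)<0$. Since $r(y)<+\infty$, the second line of \eqref{G}
converges to $-\lambda\div Q(y)$ as $W\nearrow V$. As $\lambda$ is arbitrary, the
supremum is $+\infty=I(\mu,Q)$.
\end{proof}

To prove \eqref{ub}, take a real number $a<\inf_{\mc C}I$ and then $\ell>0$ with
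$\ell\ge a+C$. The open sets $\{J>a\}$, $J\in\mc J$, cover the compact set
$\mc C\cap\mc K_\ell$. Choose a finite subcover, given by $J_1,\dots,J_n$.
Proposition~\ref{p:tight} and Chebyshev's inequality give
\[
\bb P_x(Z_T\in\mc C)\le
e^{-aT}\Big[\,b_x+1+\sum_{i=1}^n\bb E_x\big(e^{TJ_i(Z_T)}\big)\Big].
\]
The bracket is bounded in $T$ by \eqref{test}. Letting $a\uparrow\inf_{\mc C}I$
we obtain \eqref{ub}.

\subsection{Lower bound}

We use the following standard fact \cite[Theorems~1.7.6 and 1.7.7]{N}. If an
irreducible discrete time chain has a finite, strictly positive invariant
measure $q$, then it is recurrent, and an excursion from $x$ makes on average
$q(y)/q(x)$ visits to $y$. Here the initial point of the excursion is counted
and the final one is not.

\begin{lemma}\label{l:lln}
Let $(\mu,Q)\in\mc X$ satisfy $\mu>0$ on $V$, $Q>0$ on $E$, and $\div Q=0$. Then
the chain with rates $Q(y,z)/\mu(y)$ does not explode. For this chain, started
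at any $x$, and for all $f\in L^1(\mu)$ and $g\in L^1(Q)$,
\begin{equation}\label{lln}
\lim_{T\to+\infty}\big[\langle\mu_T,f\rangle+\langle Q_T,g\rangle\big]
=\langle\mu,f\rangle+\langle Q,g\rangle\qquad\text{almost surely.}
\end{equation}
In particular, $\|\mu_T-\mu\|+\|Q_T-Q\|\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $q(y):=\sum_zQ(y,z)$. The jump chain has transition probabilities
$Q(y,z)/q(y)$ and is irreducible by (A3). The measure $q$ has finite mass $\|Q\|$
and is invariant for the jump chain, because $\div Q=0$. The path therefore
splits into i.i.d.\ excursions from $x$, each with finitely many jumps. Their end
times $S_n$ tend to infinity, so there is no explosion.

The mean holding time at $y$ is $\mu(y)/q(y)$. Hence, on average, an excursion
spends a time $\mu(y)/q(x)$ at $y$ and crosses the edge $(y,z)$ a number
$Q(y,z)/q(x)$ of times. By linearity we may assume $f,g\ge0$. Then
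$R_T:=T[\langle\mu_T,f\rangle+\langle Q_T,g\rangle]$ is nondecreasing in $T$, and
the strong law of large numbers gives
\[
\frac{S_n}{n}\to\frac1{q(x)},\qquad
\frac{R_{S_n}}{n}\to\frac{\langle\mu,f\rangle+\langle Q,g\rangle}{q(x)} .
\]
For $S_n\le T<S_{n+1}$ we have
$R_{S_n}/S_{n+1}\le R_T/T\le R_{S_{n+1}}/S_n$, and \eqref{lln} follows. In
particular, almost surely, $Z_T\to(\mu,Q)$ pointwise and $\|Q_T\|\to\|Q\|$.
Scheff\'e's lemma gives convergence in norm.
\end{proof}

To prove \eqref{lb}, fix $(\mu,Q)\in\mc A$ with $I(\mu,Q)<+\infty$. For small
$\epsilon>0$ the pair $(1-\epsilon)(\mu,Q)+\epsilon(\pi,Q^\pi)$ lies in $\mc A$,
by (T2). Its rate is at most $I(\mu,Q)$, by convexity and \eqref{stat}. We may
therefore assume that $\mu>0$ on $V$ and $Q>0$ on $E$.

Take $F:=\log(Q/Q^\mu)$, so that $\bb P^F_x$ is the law of the chain of
Lemma~\ref{l:lln}. On each edge,
\[
QF=\Phi(Q,Q^\mu)+Q-Q^\mu ,
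\]
and the three terms on the right are summable because $I(\mu,Q)<+\infty$.
Moreover $\langle\mu,r^F\rangle=\|Q\|$ and $\langle\mu,r\rangle=\|Q^\mu\|$ are
finite. It follows that $F\in L^1(Q)$, that $r^F-r\in L^1(\mu)$, and that
$J_F(\mu,Q)=I(\mu,Q)$. By Lemma~\ref{l:lln} and (T2), for every $\delta>0$ the
event
\[
B_T:=\big\{Z_T\in\mc A,\ \ J_F(Z_T)\le I(\mu,Q)+\delta\big\}
\]
satisfies $\bb P^F_x(B_T)\to1$. By Lemma~\ref{l:tilt},
\[
\bb P_x(Z_T\in\mc A)\ge\bb P_x(B_T)\ge e^{-T[I(\mu,Q)+\delta]}\ \bb P^F_x(B_T).
\]
Since $\delta$ and $(\mu,Q)$ are arbitrary, \eqref{lb} follows.

\subsection{Compactness of the level sets}

Apply \eqref{lb} to the open set $\mc X\setminus\mc K_\ell$. By
Proposition~\ref{p:tight} we get $I\ge\ell-C$ outside $\mc K_\ell$. Thus
$\{I\le a\}\subset\mc K_\ell$ as soon as $\ell>a+C$. This level set is closed by
Lemma~\ref{l:test}, and hence compact. The proof of Theorem~\ref{main} is
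complete. \qed

\section{Comparison of the compactness conditions}\label{s:comp}

An example in \cite[Section~9]{BFG} satisfies Condition~\ref{c:L} but not
Condition~\ref{c:S}. Lemma~\ref{l:mom} shows that there is no example the other
way round. For diffusions, implications of this type are proved in
\cite{Liu,CG}.

\begin{proposition}
Under (A1)--(A4), Condition~\ref{c:L} is equivalent to the conclusion of
Lemma~\ref{l:mom}. In particular, it is implied by Condition~\ref{c:S}.
\end{proposition}

\begin{proof}
Suppose that $r$ has finite level sets and that \eqref{mom} holds. We may assume
$\sigma\le1$. Set $k:=C+1-\sigma r$ and
\[
u(y):=\int_0^\infty\bb E_y\Big(e^{-\int_0^tk(X_s)\,ds}\Big)\,dt .
\]
Then $(C+1)^{-1}\le u(y)\le b_y$. Decomposing at the first jump gives
\[
[k(y)+r(y)]\,u(y)=1+\sum_zr(y,z)u(z).
\]
Hence the last series is finite, and $-Lu/u=1/u-k\ge\sigma r-C-1$.
Condition~\ref{c:L} thus holds with $u_n=u$. The converse is
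Lemma~\ref{l:mom}.
\end{proof}

\end{document}
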